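\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,hmargin=2.7cm,vmargin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\PW}{PW}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Doff}{D^-_{\mathrm{off}}}
\newcommand{\Don}{D^+_{\mathrm{on}}}

\title{Beurling density and a converse to Landau's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the sampling sets and the interpolation sets for disconnected spectra among all sets of integers, and more generally among all subsets of Meyer sets on the real line. Landau's density theorem, applied to the functions that vanish on a periodic set, gives a family of necessary conditions. We show that these conditions are sufficient after an arbitrarily small change of the spectrum. As applications, we show that a set of integers with a uniform density is a universal sampling set if and only if it is equidistributed in residue classes, and that every regular model set on the line is universal for sampling and interpolation. We also determine the number of frames into which such an exponential system can be split. The proof combines a stationary form of the identity between frame measure and Beurling density with a periodicity argument in the spirit of Szeg\H{o}.
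\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subseteq\R$ be a bounded measurable set and write $e_\lambda(\xi)=e^{2\pi i\lambda\xi}$. The Paley--Wiener space $\PW_\Omega\subseteq L^2(\R)$ is the reproducing kernel Hilbert space of all functions
\[
 f(x)=\int_\Omega F(\xi)e^{2\pi ix\xi}\,d\xi,\qquad F\in L^2(\Omega).
\]
A uniformly discrete set $\Lambda\subseteq\R$ is a \emph{sampling set} for $\PW_\Omega$ if $\{e_\lambda\}_{\lambda\in\Lambda}$ is a frame for $L^2(\Omega)$, that is, if for some $A>0$,
\[
 A\|f\|^2\le\sum_{\lambda\in\Lambda}|f(\lambda)|^2\quad\text{for all}\quad f\in\PW_\Omega .
\]
It is an \emph{interpolation set} for $\PW_\Omega$ if $\{e_\lambda\}_{\lambda\in\Lambda}$ is a Riesz sequence in $L^2(\Omega)$, that is, if for some $A>0$,
\[
 A\|a\|^2\le\Big\|\sum_{\lambda\in\Lambda}a_\lambda e_\lambda\Big\|_{L^2(\Omega)}^2\quad\text{for all}\quad a\in\ell^2(\Lambda).
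\]
The matching upper bounds hold automatically.

When $\Omega$ is an interval, both kinds of sets are described by their density. When $\Omega$ is disconnected, the density conditions are still necessary, but the arithmetic of $\Lambda$ begins to matter. To our knowledge, no criterion has been available that applies to all sets of integers, even for a union of two intervals. This paper gives such a criterion. It says that all of the arithmetic comes from periodic sets.

\subsection{Necessary density conditions}
The lower and upper Beurling densities of $\Lambda$ are
\[
 D^-(\Lambda)=\liminf_{r\to\infty}\inf_{x\in\R}\frac{\#(\Lambda\cap[x,x+r))}{r},\qquad
 D^+(\Lambda)=\limsup_{r\to\infty}\sup_{x\in\R}\frac{\#(\Lambda\cap[x,x+r))}{r}.
\]
If they agree, their common value is the \emph{uniform density} of $\Lambda$.

\begin{theorem}[\cite{Landau}]\label{thm:landau}
If $\Lambda$ is a sampling set for $\PW_\Omega$, then $D^-(\Lambda)\ge|\Omega|$. If $\Lambda$ is an interpolation set for $\PW_\Omega$, then $D^+(\Lambda)\le|\Omega|$.
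\end{theorem}

For an interval, the corresponding strict inequalities are sufficient, by theorems of Beurling \cite{Beurling} and Kahane \cite{Kahane}. This fails for two intervals: the set $2\Z$ is not a sampling set for $\Omega=(0,\ve)\cup(\frac12,\frac12+\ve)$, however small $\ve$ is.

Theorem \ref{thm:landau} extends to a large class of reproducing kernel Hilbert spaces \cite{FGHKR}. Bownik and van Velthoven \cite{BV1,BV2} showed that it is optimal in that generality, by proving that sampling sets and interpolation sets exist arbitrarily close to the critical density. Such existence theorems do not decide whether a \emph{given} set is a sampling set. For periodic sets, that question reduces to the ranks of finite matrices \cite{VB}.

The same ranks give further necessary conditions for an arbitrary set. By a \emph{periodic set} we mean a set
\[
 P=\{t_1,\dots,t_q\}+h\Z,\qquad h>0,\quad q\ge0,
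\]
with $t_1,\dots,t_q$ distinct modulo $h$. The empty set is allowed. We define the \emph{rank} of $P$ on $\Omega$ by
\begin{equation}\label{eq:rho}
 \rho_\Omega(P)=\int_0^{1/h}\rank G(\xi)\,d\xi,\qquad
 G(\xi)=\big(e^{2\pi it_j\eta}\big)_{1\le j\le q,\ \eta\in\Omega\cap(\xi+h^{-1}\Z)} .
\end{equation}
The functions in $\PW_\Omega$ that vanish on $P$ form a reproducing kernel Hilbert space with critical density $|\Omega|-\rho_\Omega(P)$; see Lemma \ref{lem:periodic}. A sampling set must sample this space with its points outside $P$, and the same is true for each translate of $P$. This leads to the densities
\begin{align*}
 \Doff(\Lambda,P)&=\liminf_{r\to\infty}\inf_{x,t\in\R}\frac{\#\big((\Lambda\setminus(P+t))\cap[x,x+r)\big)}{r},\\
 \Don(\Lambda,P)&=\limsup_{r\to\infty}\sup_{x,t\in\R}\frac{\#\big(\Lambda\cap(P+t)\cap[x,x+r)\big)}{r}.
\end{align*}

\subsection{Sufficient density conditions}
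A \emph{Meyer set} is a relatively dense set $M\subseteq\R$ such that $M-M$ is uniformly discrete. Lattices and model sets (cut-and-project quasicrystals) are Meyer sets. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Lambda\subseteq\R$ be any subset of a Meyer set.
\begin{enumerate}[(i)]
\item Let $\Omega\subseteq\R$ be bounded and open. Then $\Lambda$ is a sampling set for $\PW_K$ for every compact $K\subseteq\Omega$ if and only if
\begin{equation}\label{eq:S}
 \Doff(\Lambda,P)\ge|\Omega|-\rho_\Omega(P)\quad\text{for all periodic sets }P.
\end{equation}
\item Let $K\subseteq\R$ be compact and nonempty. Then $\Lambda$ is an interpolation set for $\PW_\Omega$ for every bounded open $\Omega\supseteq K$ if and only if $D^+(\Lambda)\le|K|$ and
\begin{equation}\label{eq:I}
 \Don(\Lambda,P)\le\rho_K(P)\quad\text{for all periodic sets }P.
\end{equation}
\end{enumerate}
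If $\Lambda\subseteq\Z$, then it suffices to consider periodic sets $P\subseteq\Z$, and the two densities may be replaced by $D^-(\Lambda\setminus P)$ and $D^+(\Lambda\cap P)$.
\end{theorem}

For $P=\emptyset$, condition \eqref{eq:S} is Landau's inequality. The theorem assumes no repetitivity or almost periodicity of $\Lambda$, and no regularity of the boundary of the spectrum.

Both restrictions in the statement are needed. The small change of the spectrum is necessary already for an interval, since $\Z$ and $\Z\setminus\{0\}$ have the same densities. Section \ref{sec:nonmeyer} shows that the theorem is false for general uniformly discrete sets. Our proof is one-dimensional, and it gives no explicit frame bounds.

\subsection{Universal sampling and interpolation}
Olevskii and Ulanovskii \cite{OU08} discovered that a single set can be a sampling set for all compact spectra of measure less than its density. Matei and Meyer \cite{MM} proved this for simple quasicrystals, which are the model sets whose window is an interval; see also \cite{GL,OUbook}. Theorem \ref{thm:main} determines all such \emph{universal} sets in its setting. For integer frequencies, the natural spectra are subsets of $\T=\R/\Z$.

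\begin{theorem}\label{thm:integers}
Let $\Lambda\subseteq\Z$ have uniform density $D\in(0,1)$. The following are equivalent:
\begin{enumerate}[(a)]
\item $\{e_\lambda\}_{\lambda\in\Lambda}$ is a frame for $L^2(K)$ for every compact $K\subseteq\T$ with $|K|<D$;
\item $\{e_\lambda\}_{\lambda\in\Lambda}$ is a Riesz sequence in $L^2(\Omega)$ for every open $\Omega\subseteq\T$ with $|\Omega|>D$;
\item $\Lambda\cap(h\Z+j)$ has uniform density $D/h$ for all $h\in\N$ and $j\in\Z$.
\end{enumerate}
\end{theorem}

This is a stable, infinite counterpart of Chebotarev's theorem on the minors of Fourier matrices of prime order \cite{Tao}, and of its extension to prime powers \cite{ACM,OSW}. On the line, the condition is that $\Lambda$ has no substantial part in any arithmetic progression.

\begin{theorem}\label{thm:line}
Let $\Lambda$ be a subset of a Meyer set with uniform density $D>0$. The following are equivalent:
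\begin{enumerate}[(a)]
\item $\Lambda$ is a sampling set for $\PW_K$ for every compact $K\subseteq\R$ with $|K|<D$;
\item $\Lambda$ is an interpolation set for $\PW_\Omega$ for every bounded open $\Omega\subseteq\R$ with $|\Omega|>D$;
\item $\Don(\Lambda,h\Z)=0$ for all $h>0$.
\end{enumerate}
\end{theorem}

It follows that every regular model set on the line is universal, whatever the dimension of the internal space and the shape of the window (Corollary \ref{cor:model}). For general windows, the closest earlier result that we know of gives sampling and interpolation sufficiently far from the critical density \cite{RS}.

\subsection{Frame redundancy}
It is shown in \cite{BV1} that $D^-(\Lambda)/|\Omega|$ is the redundancy of the frame $\{e_\lambda\}_{\lambda\in\Lambda}$ in the sense of the frame measure function. The next result shows that the same ratio, minimized over periodic sets, counts the disjoint frames that the system contains. It is an analogue of the packing and covering theorems for matroids \cite{Edmonds,Horn}.

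\begin{theorem}\label{thm:redundancy}
Let $\Lambda$, $\Omega$ and $K$ be as in Theorem \ref{thm:main}, and let $N\in\N$.
\begin{enumerate}[(i)]
\item $\Lambda$ can be partitioned into $N$ sets, each of which is a sampling set for all compact subsets of $\Omega$, if and only if $\Doff(\Lambda,P)\ge N(|\Omega|-\rho_\Omega(P))$ for all periodic $P$.
\item $\Lambda$ can be partitioned into $N$ sets, each of which is an interpolation set for all bounded open neighborhoods of $K$, if and only if $D^+(\Lambda)\le N|K|$ and $\Don(\Lambda,P)\le N\rho_K(P)$ for all periodic $P$.
\end{enumerate}
\end{theorem}

\subsection{Methods}
Beurling's method of weak limits turns a failure of sampling or interpolation into a statement about a stationary random set $\Gamma$. For such sets we use a stationary form of the identity between frame measure and density from \cite[Section 4]{BV1}. Invariant measures on the space of weak limits were used to prove necessary density conditions in \cite{ER}.

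Let $S\subseteq\Gamma$ consist of the points that occur in a linear relation among the exponentials, and let $Z$ be the common zero set of the band-limited functions that vanish on $S$. The main step is to show that $Z$ is periodic. First, an integer invariant, bounded by the number of spectral bands, shows that $Z$ does not change as the spectrum grows through a suitable range. The product of a relation for the larger spectrum and a function with the smaller spectrum then has a spectral gap. Such a product cannot have sparse support, and this forces the past of $S$ to determine $Z$. Since only finitely many pasts of a given length occur, $Z$ has a period.

The last step is modelled on Szeg\H{o}'s theorem on power series with finitely many distinct coefficients \cite{Szego}, and on its version for stationary processes by Borichev, Sodin and Weiss \cite{BSW}. Spectral gaps and Meyer sets also enter the periodicity theorem of Lev and Olevskii \cite{LO}. In our problem the band-limited functions take infinitely many values, and it is their supports that form the finite alphabet.

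\subsection{Organization}
Section \ref{sec:prelim} collects what we need about weak limits. Section \ref{sec:dimension} relates mean dimension to density and proves the necessary conditions. Section \ref{sec:periodicity} contains the periodicity theorem. The results stated above are proved in Section \ref{sec:proofs}, and Section \ref{sec:examples} gives examples.

\section{Paley--Wiener spaces and weak limits}\label{sec:prelim}

\subsection{Zeros and relations}
For a compact set $K$ and $\ve>0$, put $K_\ve=K+[-\ve,\ve]$. This is a finite union of compact intervals. The \emph{spectrum} of a bounded function is the support of its Fourier transform.

We use the following standard facts; see \cite{OUbook}. Each $f\in\PW_\Omega$ is entire and satisfies $|f(w)|\le Ce^{C|w|}\|f\|$. If $\Omega$ is an interval and $f(t)=0$, then $f(x)/(x-t)$ belongs to $\PW_\Omega$. If $S$ has at most $n$ points in each unit interval, then
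\begin{equation}\label{eq:PP}
 \sum_{s\in S}|f(s)|^2\le C(n,\Omega)\|f\|^2 .
\end{equation}
For fixed $f$ and $n$, the tails of this series tend to zero uniformly in $S$.

For such a set $S$, define
\begin{align*}
 V_\Omega(S)&=\{f\in\PW_\Omega: f|_S=0\},\\
 W_\Omega(S)&=\Big\{a\in\ell^2(S):\sum_{s\in S}a_sf(s)=0\text{ for all }f\in\PW_\Omega\Big\}.
\end{align*}
The elements of $W_\Omega(S)$ are the \emph{relations} $\sum_s a_se_s=0$ in $L^2(\Omega)$. The space $V_\Omega(S)$ increases with $\Omega$ and decreases with $S$, and $W_\Omega(S)$ does the opposite. If $\phi$ is bounded and has spectrum in $[-\ve,\ve]$, then
\begin{equation}\label{eq:mult}
 \phi\,V_K(S)\subseteq V_{K_\ve}(S),\qquad \phi\,W_{K_\ve}(S)\subseteq W_K(S).
\end{equation}

\subsection{Weak limits}
Let $\Lambda$ be uniformly discrete. Its \emph{hull} $\X(\Lambda)$ is the closure of the set of its translates under vague convergence of counting measures. It is a compact metrizable space on which $\R$ acts continuously. The following lemma is a version of Beurling's principle \cite{Beurling}.

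\begin{lemma}\label{lem:weak}
Let $K$ be compact and $\ve>0$.
\begin{enumerate}[(i)]
\item If $\Lambda$ is a sampling set for $\PW_K$, then $V_K(\Gamma)=0$ for all $\Gamma\in\X(\Lambda)$. If it is not, then $V_{K_\ve}(\Gamma)\ne0$ for some $\Gamma\in\X(\Lambda)$.
\item If $\Lambda$ is an interpolation set for $\PW_K$, then $W_K(\Gamma)=0$ for all $\Gamma\in\X(\Lambda)$. If it is not an interpolation set for $\PW_{K_\ve}$, then $W_K(\Gamma)\cap\ell^1(\Gamma)\ne0$ for some $\Gamma\in\X(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sampling and interpolation inequalities pass to weak limits, which gives the first assertion in each part. Fix a Schwartz function $\chi$ with spectrum in $[-\ve/2,\ve/2]$ and $\chi(0)=1$.

(i) Let $f_n\in\PW_K$ satisfy $\|f_n\|=1$ and $\sum_\lambda|f_n(\lambda)|^2\to0$. Put $g_{n,x}=f_n\,\chi(\cdot-x)$. Then
\[
 \int_\R\|g_{n,x}\|_\infty^2\,dx\ge1,\qquad \int_\R\sum_{\lambda\in\Lambda}|g_{n,x}(\lambda)|^2\,dx\to0 .
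\]
Hence there are $x_n$ such that $g_n=g_{n,x_n}$ is nonzero and $\sup_\Lambda|g_n|=o(\|g_n\|_\infty)$. Normalize $g_n$, and translate it together with $\Lambda$, so that $g_n(0)=\|g_n\|_\infty=1$. Along a subsequence, the translates of $\Lambda$ converge to some $\Gamma$, and $g_n$ converges locally uniformly to some $g$ by Bernstein's inequality. The function $g$ is bounded, has spectrum in $K_{\ve/2}$, vanishes on $\Gamma$, and satisfies $g(0)=1$. Thus $0\ne\chi g\in V_{K_\ve}(\Gamma)$.

(ii) Let $a^n$ be finitely supported unit vectors such that $\sum_\lambda a^n_\lambda e_\lambda\to0$ in $L^2(K_\ve)$. Put $a^{n,x}_\lambda=a^n_\lambda\chi(\lambda-x)$. Since $\Lambda$ is uniformly discrete, $\int\|a^{n,x}\|_\infty^2\,dx$ is bounded away from zero. Plancherel's theorem in the variable $x$ gives
\[
 \int_\R\Big\|\sum_\lambda a^{n,x}_\lambda e_\lambda\Big\|_{L^2(K_{\ve/2})}^2dx
 \le\|\chi\|^2\Big\|\sum_\lambda a^n_\lambda e_\lambda\Big\|^2_{L^2(K_\ve)}\to0 .
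\]
We choose $x_n$, normalize, translate and pass to a limit as in (i). This gives $\Gamma\in\X(\Lambda)$ and a nonzero bounded sequence $a$ on $\Gamma$ such that $\sum_\gamma a_\gamma f(\gamma)=0$ for all Schwartz functions $f\in\PW_{K_{\ve/2}}$, with $a_0=1$. Hence $0\ne\chi a\in W_K(\Gamma)\cap\ell^1(\Gamma)$.
\end{proof}

\subsection{Meyer sets}
Let $M$ be a Meyer set and $\Delta=M-M$. Write $n\Delta$ for the $n$-fold sum $\Delta+\dots+\Delta$. By theorems of Meyer \cite{Meyer} and Lagarias \cite{Lagarias}, each set $n\Delta$ is uniformly discrete.

\begin{lemma}\label{lem:patch}
Let $\Lambda\subseteq M$ and $\Gamma\in\X(\Lambda)$. Then $\Gamma-\Gamma\subseteq\Delta$ and $D^+(\Gamma)\le D^+(\Lambda)$. Moreover, for every periodic set $P$,
\[
 D^-(\Gamma\setminus P)\ge\Doff(\Lambda,P),\qquad D^+(\Gamma\cap P)\le\Don(\Lambda,P).
\]
\end{lemma}

\begin{proof}
Let $\Lambda-x_n\to\Gamma$, and let $J$ be a bounded interval whose endpoints are not in $\Gamma$. The differences of points of $\Lambda-x_n$ lie in the uniformly discrete set $\Delta$. Hence, for large $n$, the set $(\Lambda-x_n)\cap J$ is an exact translate of $\Gamma\cap J$, by an amount that tends to zero. All assertions follow.
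\end{proof}

\section{Mean dimension and Beurling density}\label{sec:dimension}
Fix a bounded measurable set $\Omega$. For a set $S$ as in \eqref{eq:PP}, put
\begin{align*}
 k_S(x)&=\max\{|f(x)|^2:f\in V_\Omega(S),\ \|f\|\le1\},&&x\in\R,\\
 \ell_S(s)&=\max\{|a_s|^2:a\in W_\Omega(S),\ \|a\|\le1\},&&s\in S.
\end{align*}
These are the diagonals of the reproducing kernels of $V_\Omega(S)$ and $W_\Omega(S)$. On sets with a common separation constant, they are upper semicontinuous in $(S,x)$ and $(S,s)$. Indeed, a weak limit of extremal elements lies in the corresponding space for the limit set.

Let $\R$ act on a probability space by measure-preserving transformations. A \emph{stationary set} is a measurable, equivariant random set $S\subseteq\R$ with a uniform bound on the number of its points in unit intervals. We define its density and two mean dimensions by
\begin{gather*}
 D(S)=\E\,\#(S\cap[0,1)),\\
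 \dim V_\Omega(S)=\E\,k_S(0),\qquad \dim W_\Omega(S)=\E\sum_{s\in S\cap[0,1)}\ell_S(s).
\end{gather*}
Both dimensions are monotone under inclusion of the spaces.

The next identity is the stationary form of the relation between frame measure and density. It does not require a lower frame bound.

\begin{lemma}\label{lem:index}
For every stationary set $S$,
\[
 \dim V_\Omega(S)-\dim W_\Omega(S)=|\Omega|-D(S).
\]
\end{lemma}

\begin{proof}
Let $T:\PW_\Omega\to\ell^2(S)$ be the restriction operator and let $T=U|T|$ be its polar decomposition. The partial isometry $U$ is the strong limit of $T(T^*T+\eta)^{-1/2}$ as $\eta\downarrow0$, so it is measurable and equivariant. Its kernel is $V_\Omega(S)$, and the orthogonal complement of its range is the complex conjugate of $W_\Omega(S)$. The vectors $u_s=U^*\delta_s$ therefore form a Parseval frame for $\PW_\Omega\ominus V_\Omega(S)$, and
\[
 \sum_{s\in S}|u_s(x)|^2=|\Omega|-k_S(x),\qquad \|u_s\|^2=1-\ell_S(s).
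\]
For $i,j\in\Z$, put $m(i,j)=\E\sum_{s\in S\cap[i,i+1)}\int_j^{j+1}|u_s(x)|^2\,dx$. By stationarity, $m(i,j)$ depends only on $i-j$. Hence
\[
 |\Omega|-\dim V_\Omega(S)=\sum_{i\in\Z}m(i,0)=\sum_{j\in\Z}m(0,j)=D(S)-\dim W_\Omega(S).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:periodic}
If $P$ is periodic, then the mean of $k_P$ over a period is $|\Omega|-\rho_\Omega(P)$.
\end{lemma}

\begin{proof}
Let $f$ have Fourier transform $F$. With notation as in \eqref{eq:rho}, let $\mathbf F(\xi)$ be the vector $(F(\eta))_{\eta\in\Omega\cap(\xi+h^{-1}\Z)}$. Then
\[
 f(t_j+hn)=\int_0^{1/h}e^{2\pi ihn\xi}\,\big(G(\xi)\mathbf F(\xi)\big)_j\,d\xi .
\]
So $f$ vanishes on $P$ if and only if $\mathbf F(\xi)\in\ker G(\xi)$ for almost all $\xi$. If $\Pi(\xi)$ is the projection onto this kernel, then $k_P(x)=\int_0^{1/h}\|\Pi(\xi)(e^{-2\pi ix\eta})_\eta\|^2\,d\xi$. Its mean over $x\in[0,h]$ is $\int_0^{1/h}\dim\ker G(\xi)\,d\xi=|\Omega|-\rho_\Omega(P)$.
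\end{proof}

In particular, $\rho_\Omega(P)$ does not depend on the chosen period, is invariant under translations of $P$, and increases with $P$. By \eqref{eq:rho}, we also have
\begin{equation}\label{eq:lip}
 0\le\rho_{\Omega}(P)-\rho_{\Omega'}(P)\le|\Omega\setminus\Omega'|\quad\text{for}\quad\Omega'\subseteq\Omega .
\end{equation}

For the rest of this section, fix a continuous function $\psi\ge0$ with support in $[-1,1]$ and integral one. By stationarity, a sum over $S\cap[0,1)$ in the definitions above may be replaced by the sum over $S$ with weight $\psi$.

\begin{proposition}\label{prop:necessary}
Let $\Lambda$ be uniformly discrete, $K$ compact and $P$ periodic.
\begin{enumerate}[(i)]
\item If $\Lambda$ is a sampling set for $\PW_K$, then $\Doff(\Lambda,P)\ge|K|-\rho_K(P)$.
\item If $\Lambda$ is an interpolation set for $\PW_K$, then $\Don(\Lambda,P)\le\rho_K(P)$.
\end{enumerate}
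\end{proposition}

\begin{proof}
Choose $x_n$, $t_n$ and $r_n\to\infty$ along which the density in question is attained. Consider the distribution of the pair $(\Lambda-x,P+t_n-x)$, with $x$ uniform in $[x_n,x_n+r_n]$. A weak* limit point of these distributions is a stationary pair $(\Gamma,Q)$, where $\Gamma\in\X(\Lambda)$ and $Q$ is a translate of $P$. By Lemma \ref{lem:periodic}, $\dim V_K(Q)=|K|-\rho_K(P)$.

(i) The sum $\sum_{\gamma\in\Gamma\setminus Q}\psi(\gamma)$ is lower semicontinuous in $(\Gamma,Q)$, so $D(\Gamma\setminus Q)\le\Doff(\Lambda,P)$. Since $W_K(\Gamma\cup Q)\supseteq W_K(Q)$, Lemmas \ref{lem:weak} and \ref{lem:index} give
\[
 0=\dim V_K(\Gamma\cup Q)\ge\dim V_K(Q)-D(\Gamma\setminus Q)\ge|K|-\rho_K(P)-\Doff(\Lambda,P).
\]

(ii) The sum $\sum_{\gamma\in\Gamma\cap Q}\psi(\gamma)$ is upper semicontinuous, so $D(\Gamma\cap Q)\ge\Don(\Lambda,P)$. Since $V_K(\Gamma\cap Q)\supseteq V_K(Q)$, the same lemmas give
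\[
 0=\dim W_K(\Gamma\cap Q)\ge\dim V_K(Q)-|K|+D(\Gamma\cap Q)\ge\Don(\Lambda,P)-\rho_K(P).\qedhere
\]
\end{proof}

For the converse direction, we need to know that a single function or relation generates a space of positive mean dimension. When $\mu$ is an invariant probability measure on $\X(\Lambda)$, we write $\Gamma$ for the stationary set with distribution $\mu$.

\begin{proposition}\label{prop:positive}
Let $K$ be compact and nonempty, $\ve>0$ and $\Gamma_0\in\X(\Lambda)$.
\begin{enumerate}[(i)]
\item If $V_K(\Gamma_0)\ne0$, then $\dim V_{K_\ve}(\Gamma)>0$ for some ergodic measure on $\X(\Lambda)$.
\item If $W_{K_\ve}(\Gamma_0)\cap\ell^1(\Gamma_0)\ne0$, then $\dim W_K(\Gamma)>0$ for some ergodic measure on $\X(\Lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat both cases together. Let $g$ be a nonzero element of the given space, and let $\|\cdot\|$ be the norm of $L^2(\R)$ in case (i) and of $\ell^2(\Gamma_0)$ in case (ii). Constants may depend on $g$, $K$, $\ve$ and $\Lambda$.

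\medskip\noindent\textbf{Step 1.} There is a nonzero meromorphic function $F$, whose poles are simple and lie in $\Gamma_0$, such that
\begin{equation}\label{eq:F}
 |\phi(w)F(w)|\le Ce^{C|w|}\,|\operatorname{Im}w|^{-1}\,\|\phi g\|,\qquad w\in\C\setminus\R,
\end{equation}
for all bounded $\phi$ with spectrum in $[-\ve,\ve]$.

In case (i), take $F=g$. In case (ii), choose $\xi_0\in K$ and put
\[
 F(w)=\sum_{\gamma\in\Gamma_0}\frac{g_\gamma e^{2\pi i\xi_0\gamma}}{\gamma-w}.
\]
The function $x\mapsto e^{2\pi i\xi_0x}(\phi(x)-\phi(w))/(x-w)$ belongs to $\PW_{K_\ve}$, so it is annihilated by $g$. Hence $\phi(w)F(w)=\sum_\gamma\phi(\gamma)g_\gamma e^{2\pi i\xi_0\gamma}/(\gamma-w)$, and \eqref{eq:F} follows from the Cauchy--Schwarz inequality.

In both cases, Jensen's formula shows that the mean of $\log|F|$ over the circle $|w|=L$ is at least $-CL$ for $L\ge1$.

\medskip\noindent\textbf{Step 2.} Let $n$ be large and put $L=n/(\pi\ve)$. For a nonzero polynomial $p$ of degree less than $n$, the function
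\[
 \phi(x)=p(x)\Big(\frac{\sin(x/L)}{x/L}\Big)^{2n}
\]
is bounded and has spectrum in $[-\ve,\ve]$. Define $\mathsf m(p)$ by letting $\log\mathsf m(p)$ be the mean of $\log|p|$ over $|w|=L$. The logarithm of the modulus of the second factor has mean zero over this circle. Taking logarithms in \eqref{eq:F} and averaging, we obtain
\[
 \|\phi g\|\ge e^{-C_1n}\,\mathsf m(p).
\]
Factoring $p$ shows that $|p(x)|\le\mathsf m(p)(1+|x|/L)^n$. Hence $|\phi(x)|\le\mathsf m(p)(2L/|x|)^n$ for real $x$ with $|x|\ge L$. If $C_2$ is a sufficiently large constant, it follows that the restriction of $\phi g$ to $\{|x|\ge C_2L\}$ has norm at most $\frac12\|\phi g\|$.

\medskip\noindent\textbf{Step 3.} By \eqref{eq:mult}, the elements $\phi g$ form, together with $0$, an $n$-dimensional subspace of $V_{K_\ve}(\Gamma_0)$ in case (i) and of $W_K(\Gamma_0)$ in case (ii). Summing over an orthonormal basis of this subspace gives, respectively,
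\[
 \int_{|x|<C_2L}k_{\Gamma_0}(x)\,dx\ge\frac{3n}4,\qquad \sum_{|\gamma|<C_2L}\ell_{\Gamma_0}(\gamma)\ge\frac{3n}4 .
\]
Put $H(\Gamma)=k_\Gamma(0)$ in case (i) and $H(\Gamma)=\sum_\gamma\psi(\gamma)\ell_\Gamma(\gamma)$ in case (ii). Then $H$ is bounded and upper semicontinuous on $\X(\Lambda)$, and the averages of $H(\Gamma_0-x)$ over $|x|\le C_2L+1$ stay away from zero as $n\to\infty$. A weak* limit point of the corresponding orbit measures is an invariant measure for which $H$ has positive integral. The same then holds for one of its ergodic components.
\end{proof}

\section{Periodicity of zero sets}\label{sec:periodicity}
This section proves the following theorem, which is the main ingredient of the paper.

\begin{theorem}\label{thm:structure}
Let $\Lambda$ be a subset of a Meyer set, and fix an ergodic measure on $\X(\Lambda)$. Let $K$ be a nonempty finite union of compact intervals and $\ve>0$. Then there is $\beta\in(0,\ve)$ such that, for $\Omega=K_\beta$, either $\dim V_\Omega(\Gamma)=0$ or there is a periodic set $P$ with
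\begin{align}
 \dim V_\Omega(\Gamma)&\le|\Omega|-\rho_\Omega(P)-\Doff(\Lambda,P),\label{eq:structV}\\
 \dim W_\Omega(\Gamma)&\le\Don(\Lambda,P)-\rho_\Omega(P).\label{eq:structW}
\end{align}
\end{theorem}

\subsection{Stability under a change of spectrum}
Let $K$ have $m$ components. Decreasing $\ve$, we may assume that $K_\ve$ also has $m$ components. For $0<\alpha<\ve$, every $f\in\PW_{K_\alpha}$ splits as $f=f_1+\dots+f_m$ according to the components of $K_\alpha$. We write $\vec f=(f_1,\dots,f_m)$; this vector does not depend on $\alpha$. For $\Gamma\in\X(\Lambda)$, define
\begin{align*}
 S_\alpha&=\{\gamma\in\Gamma:a_\gamma\ne0\text{ for some }a\in W_{K_\alpha}(\Gamma)\},\\
 V_\alpha&=V_{K_\alpha}(S_\alpha),\\
 Z_\alpha&=\{t\in\R:f(t)=0\text{ for all }f\in V_\alpha\},\\
 n_\alpha&=\max_{t\in\R}\dim_\C\{\vec f(t):f\in V_\alpha\}\in\{0,\dots,m\}.
\end{align*}
Then $W_{K_\alpha}(S_\alpha)=W_{K_\alpha}(\Gamma)$, $S_\alpha\subseteq Z_\alpha$ and $V_\alpha=\{f\in\PW_{K_\alpha}:f|_{Z_\alpha}=0\}$. As $\alpha$ increases, $S_\alpha$ decreases, so $V_\alpha$ and $n_\alpha$ increase.

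\begin{lemma}\label{lem:stable}
If $\alpha<\beta$ and $n_\alpha=n_\beta$, then $Z_\alpha=Z_\beta$.
\end{lemma}

\begin{proof}
Fix $t\in\R$. We first show that if $f\in V_\alpha$ and $\vec f(t)=0$, then $g(x)=f(x)/(x-t)$ belongs to $V_\alpha$. Dividing each $f_j$ separately shows that $g\in\PW_{K_\alpha}$, and $g$ vanishes on $S_\alpha\setminus\{t\}$. If $t\in S_\alpha$, choose $a\in W_{K_\alpha}(S_\alpha)$ with $a_t\ne0$. Then $0=\sum_sa_sg(s)=a_tg(t)$, so $g$ vanishes at $t$ as well.

Next, we show that $E_\alpha(t)=\{\vec f(t):f\in V_\alpha\}$ has dimension $n=n_\alpha$. We may assume $n\ge1$. Choose $f^1,\dots,f^n\in V_\alpha$ such that the entire function $\vec f^{\,1}\wedge\dots\wedge\vec f^{\,n}$ is not identically zero and has the least possible order of vanishing at $t$. Suppose that this order is positive. After an invertible linear change of the $f^i$, we have $\vec f^{\,1}(t)=0$. Dividing $f^1$ by $x-t$ then lowers the order, which is a contradiction.

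Since $E_\alpha(t)\subseteq E_\beta(t)$ and $\dim_\C E_\beta(t)\le n_\beta=n$, the two spaces coincide. Finally, $t\in Z_\alpha$ if and only if $E_\alpha(t)$ lies in the hyperplane $z_1+\dots+z_m=0$, and likewise for $\beta$.
\end{proof}

\subsection{Sequences with a spectral gap}
It is classical that a sequence with a spectral gap cannot have sparse support. We need a version in which sparseness is assumed on one side of a point and at a single scale.

\begin{lemma}\label{lem:gap}
For $\sigma,\eta>0$ there are $\delta,c>0$ with the following property. Let $S\subseteq\R$ be $\sigma$-separated, and let $b\in\ell^1(S)$ satisfy
\[
 \sum_{t\in S}b_te^{2\pi it\xi}=0\quad\text{for}\quad|\xi|\le\eta .
\]
Let $s\in S$ and $R>0$. If $b$ has at most $\delta R$ nonzero entries in $[s-R,s)$, or at most $\delta R$ nonzero entries in $(s,s+R]$, then
\[
 |b_s|\le2e^{-cR}\|b\|_1 .
\]
\end{lemma}

\begin{proof}
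By translation and reflection, we may assume that $s=0$ and that the first alternative holds. Let $\delta\in(0,1)$ be small and put $\kappa=\delta(1+1/\sigma)$. The set $\Sigma$ of all $u\in[-R,\delta R]\setminus\{0\}$ with $b_u\ne0$ has $n\le\kappa R$ elements. Define
\[
 \Phi(t)=\cos\Big(\pi\eta\sqrt{(t+R)(t-\delta R)}\Big)\prod_{u\in\Sigma}\frac{\sin((u-t)/R)}{\sin(u/R)} .
\]
This is an entire function, bounded on $\R$, of exponential type at most $\pi\eta+\kappa$. If $\kappa<\pi\eta$, its spectrum is a compact subset of $(-\eta,\eta)$. It is then a bounded pointwise limit of Schwartz functions with spectrum in $(-\eta,\eta)$, so that $\sum_tb_t\Phi(t)=0$.

The function $\Phi$ vanishes on $\Sigma$, and $\Phi(0)=\cosh(\pi\eta\sqrt\delta R)$. The $j$-th smallest of the numbers $|u|$, $u\in\Sigma$, is at least $\sigma j/2$. Hence, for real $t\notin[-R,\delta R]$ and $\kappa\le4/\sigma$,
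\[
 |\Phi(t)|\le\prod_{u\in\Sigma}\frac{2R}{|u|}\le\frac{(4R/\sigma)^n}{n!}\le\Big(\frac{4e}{\sigma\kappa}\Big)^{\kappa R}.
\]
This proves the assertion with $c=\pi\eta\sqrt\delta-\kappa\log(4e/(\sigma\kappa))$, which is positive for small $\delta$.
\end{proof}

\subsection{Existence of a period}
Each $n_\alpha$ is a measurable, translation-invariant function of $\Gamma$, so it is almost surely constant. Among any $m+2$ points of $(0,\ve)$, there are therefore two, $\alpha<\beta$, with $n_\alpha=n_\beta$ almost surely. We fix them and write
\[
 S=S_\beta,\qquad Z=Z_\alpha=Z_\beta .
\]

\begin{proposition}\label{prop:period}
Almost surely, $Z=Z+\tau$ for some $\tau\ne0$.
\end{proposition}

\begin{proof}
If $S$ is empty, then so is $Z$. We therefore only consider sets $\Gamma$ for which $S\ne\emptyset$. Let $\Lambda\subseteq M$ with $M$ a Meyer set, let $\Delta=M-M$, and put
\[
 X=\Gamma+\Delta,\qquad Y=\Gamma+3\Delta .
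\]
By Lemma \ref{lem:patch}, $Y-Y\subseteq7\Delta$. Hence $Y$ is $\sigma$-separated for some $\sigma>0$ independent of $\Gamma$. There is also $L>0$ such that $X$ meets every interval $(u,u+L]$. Let $\delta$ and $c$ be given by Lemma \ref{lem:gap} for $\sigma$ and $\eta=\beta-\alpha$.

\medskip\noindent\textbf{Step 1.} We discard a set of small density. Let $\ell$ and $k$ be the diagonals of the reproducing kernels of $W_{K_\beta}(S)$ and $V_\alpha$. By the definitions of $S_\beta$ and $Z_\alpha$, we have $\ell>0$ on $S$ and $k>0$ on $\R\setminus Z$. The stationary sets
\[
 B_N=\{s\in S:\ell(s)<1/N\}\cup\{y\in Y\setminus Z:k(y)<1/N\}
\]
therefore decrease to the empty set as $N\to\infty$. By dominated convergence, $D(B_N)\to0$. Fix $N$ such that $B=B_N$ satisfies $D(B)<\delta/4$. By the ergodic theorem, almost surely
\[
 g(u):=\#(B\cap[0,u))-\delta u/4\to-\infty\quad\text{as}\quad u\to\infty .
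\]
From now on we fix a set $\Gamma$ with this property and with $n_\alpha=n_\beta$.

\medskip\noindent\textbf{Step 2.} We compare $S$ with translates of $Z$. For $\tau\in3\Delta$, put $E_\tau=S\setminus(Z+\tau)$. Given $s\in E_\tau$, choose unit vectors $a\in W_{K_\beta}(S)$ and $f\in V_\alpha$ with $|a_s|^2=\ell(s)$ and $|f(s-\tau)|^2=k(s-\tau)$, and define
\[
 b_t=a_tf(t-\tau),\qquad t\in S .
\]
This sequence has the following properties.
\begin{enumerate}[(1)]
\item It is supported in $E_\tau$, because $f$ vanishes on $Z$.
\item By \eqref{eq:PP}, $\|b\|_1\le C_0$ for a constant $C_0$ independent of $s$ and $\tau$.
\item We have $\sum_tb_te^{2\pi it\xi}=0$ for $|\xi|\le\eta$, because $f(x-\tau)e^{2\pi ix\xi}$ belongs to $\PW_{K_\beta}$.
\item We have $b_s\ne0$. If $s\notin B\cup(B+\tau)$, then $|b_s|\ge1/N$, because $s-\tau\in Y\setminus Z$.
\end{enumerate}
Fix $R\ge L$ such that $2C_0e^{-cR}<1/N$.

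\medskip\noindent\textbf{Step 3.} We choose $\tau$. For each $n\in\N$, the function $g$ attains its maximum over $X\cap[n,\infty)$. Let $x$ be a point where it does so. Given $T\ge0$, choose $x'\in X\cap(x+T,x+T+L]$. The inequality $g(x')\le g(x)$ yields
\begin{equation}\label{eq:sparse}
 \#(B\cap[x,x+T])\le\frac\delta4(T+L)\quad\text{for all}\quad T\ge0 .
\end{equation}
Thus infinitely many points $x\in X$ satisfy \eqref{eq:sparse}. For each of them, $(S-x)\cap[-R,0]$ is a subset of the finite set $2\Delta\cap[-R,0]$. Hence there are two distinct points $x,y\in X$ that satisfy \eqref{eq:sparse} and
\begin{equation}\label{eq:past}
 (S-x)\cap[-R,0]=(S-y)\cap[-R,0].
\end{equation}
Put $\tau=x-y\in3\Delta$. The set $B'=B\cup(B+\tau)$ then satisfies
\begin{equation}\label{eq:sparse2}
 \#(B'\cap[x,x+T])\le\frac\delta2(T+L)\quad\text{for all}\quad T\ge0 .
\end{equation}

\medskip\noindent\textbf{Step 4.} We show that $E_\tau$ is empty. By \eqref{eq:past}, $S\cap[x-R,x]\subseteq S+\tau\subseteq Z+\tau$. So $E_\tau$ does not meet $[x-R,x]$.

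Suppose that $E_\tau\setminus B'$ has a point in $(x,\infty)$, and let $s=x+T$ be the first one. All points of $E_\tau$ in $[x-R,s)$ lie in $B'\cap[x,x+T]$. By \eqref{eq:sparse2}, there are at most $\delta(T+R)$ of them, and the interval has length $T+R$. Applying Lemma \ref{lem:gap} to the sequence of Step 2 gives
\[
 1/N\le|b_s|\le2C_0e^{-c(T+R)}<1/N,
\]
which is absurd. Hence $E_\tau\cap(x,\infty)\subseteq B'$.

Now suppose that $s$ is any point of $E_\tau$. By \eqref{eq:sparse2}, the interval $(s,s+R']$ contains at most $\delta R'$ points of $E_\tau$ for all large $R'$. The second alternative of Lemma \ref{lem:gap} gives $|b_s|\le2C_0e^{-cR'}$ for all large $R'$. So $b_s=0$, contrary to (4).

\medskip\noindent\textbf{Step 5.} We have shown that $S\subseteq Z+\tau$. Interchanging $x$ and $y$ gives $S\subseteq Z-\tau$. Let $f\in V_\beta$. Since $f$ vanishes on $Z$, both functions $f(\cdot\pm\tau)$ vanish on $S$, and so belong to $V_\beta$. Thus $V_\beta$ is invariant under translation by $\pm\tau$, and so is its zero set $Z$.
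\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Let $\beta$ be as above and $\Omega=K_\beta$. If $n_\beta=0$, then $V_\Omega(\Gamma)\subseteq V_\beta=0$, which is the first alternative. Assume that $n_\beta\ge1$. Then $Z$ lies in the zero set of a nonzero entire function. By Proposition \ref{prop:period}, it is almost surely a periodic set.

Fix a realization of $\Gamma$ for which this holds, and for which the ergodic averages over $[0,T)$ converge to $D(S)$, $D(\Gamma\setminus S)$ and $\dim V_\Omega(S)$. Let $P$ be its set $Z$. For this realization, $V_\Omega(S)=V_\Omega(P)$ and $S\subseteq\Gamma\cap P$. Lemmas \ref{lem:periodic} and \ref{lem:patch} therefore give
\[
 \dim V_\Omega(S)=|\Omega|-\rho_\Omega(P),\qquad D(\Gamma\setminus S)\ge\Doff(\Lambda,P),\qquad D(S)\le\Don(\Lambda,P).
\]
Since $W_\Omega(\Gamma)=W_\Omega(S)$, Lemma \ref{lem:index}, applied to $\Gamma$ and to $S$, yields
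\begin{align*}
 \dim V_\Omega(\Gamma)&=\dim V_\Omega(S)-D(\Gamma\setminus S),\\
 \dim W_\Omega(\Gamma)&=\dim V_\Omega(S)-|\Omega|+D(S).
\end{align*}
The inequalities \eqref{eq:structV} and \eqref{eq:structW} follow.
\end{proof}

\section{Sampling sets and interpolation sets}\label{sec:proofs}

\subsection{The characterization}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For necessity in (i), apply Proposition \ref{prop:necessary} to compact sets that exhaust $\Omega$, and use \eqref{eq:lip}. For necessity in (ii), apply Proposition \ref{prop:necessary} and Theorem \ref{thm:landau} to $K_\ve$, and let $\ve\to0$. It remains to prove sufficiency and the last assertion.

\medskip\noindent\textbf{Step 1.} Assume \eqref{eq:S}, and suppose that $\Lambda$ is not a sampling set for $\PW_K$ for some compact $K\subseteq\Omega$. Choose $\ve>0$ with $K_{3\ve}\subseteq\Omega$. By Lemma \ref{lem:weak} and Proposition \ref{prop:positive}, there is an ergodic measure on $\X(\Lambda)$ with $\dim V_{K_{2\ve}}(\Gamma)>0$. Apply Theorem \ref{thm:structure} to $K_{2\ve}$. It gives a set $\Omega'$ with $K_{2\ve}\subseteq\Omega'\subseteq K_{3\ve}$ and a periodic set $P$ such that
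\[
 0<\dim V_{\Omega'}(\Gamma)\le|\Omega'|-\rho_{\Omega'}(P)-\Doff(\Lambda,P).
\]
By \eqref{eq:lip} and \eqref{eq:S}, the right-hand side is at most zero. This contradiction proves (i).

\medskip\noindent\textbf{Step 2.} Assume the conditions in (ii), and suppose that $\Lambda$ is not an interpolation set for $\PW_\Omega$ for some bounded open $\Omega\supseteq K$. Choose $\ve>0$ with $K_{3\ve}\subseteq\Omega$. Then $\Lambda$ is not an interpolation set for $\PW_{K_{3\ve}}$. By Lemma \ref{lem:weak} and Proposition \ref{prop:positive}, there is an ergodic measure with $\dim W_{K_\ve}(\Gamma)>0$. Apply Theorem \ref{thm:structure} to $K_{\ve/2}$, with $\ve/2$ in place of $\ve$. The resulting set $\Omega'$ satisfies $K\subseteq\Omega'\subseteq K_\ve$, so that $\dim W_{\Omega'}(\Gamma)>0$.

If $\dim V_{\Omega'}(\Gamma)=0$, then Lemmas \ref{lem:patch} and \ref{lem:index} give $D^+(\Lambda)\ge D(\Gamma)>|\Omega'|\ge|K|$. Otherwise, \eqref{eq:structW} gives a periodic set $P$ with $\Don(\Lambda,P)>\rho_{\Omega'}(P)\ge\rho_K(P)$. Both cases contradict the assumptions. This proves (ii).

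\medskip\noindent\textbf{Step 3.} Let $\Lambda\subseteq\Z$. The conditions in the last assertion follow from \eqref{eq:S} and \eqref{eq:I} by taking $t=0$. Conversely, let $P\subseteq\R$ be periodic with period $h$, and put $P_t=(P+t)\cap\Z$.

If $h$ is irrational, then the sets $P_t$ have bounded cardinality. In this case $\Don(\Lambda,P)=0$, and \eqref{eq:S} follows from the condition for the empty set. If $h$ is rational, then the sets $P_t$ are periodic subsets of $\Z$ with a common period, so there are finitely many of them. Hence
\[
 \Doff(\Lambda,P)=\min_tD^-(\Lambda\setminus P_t),\qquad\Don(\Lambda,P)=\max_tD^+(\Lambda\cap P_t).
\]
The rank of $P_t$ is at most that of $P$, so the conditions for the sets $P_t$ imply those for $P$.
\end{proof}

\subsection{Universal sets}

\begin{proof}[Proof of Theorem \ref{thm:integers}]
Assume (c). Let $P\subseteq\Z$ consist of $q$ residue classes modulo $h$. Then $\Lambda\cap P$ and $\Lambda\setminus P$ have uniform densities $qD/h$ and $(1-q/h)D$. Let $U$ be a measurable subset of an open interval of length one, and suppose that the matrix $G(\xi)$ for $U$ has $n$ columns. Up to unimodular factors, it is a submatrix of the Fourier matrix of order $h$. So its operator norm is at most $\sqrt h$, while its Hilbert--Schmidt norm is $\sqrt{qn}$. Its rank is therefore at least $qn/h$, and
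\[
 \rho_U(P)\ge\frac qh\,|U| .
\]
Thus the conditions of Theorem \ref{thm:main}(i) hold if $U$ is open and $|U|\le D$, and those of Theorem \ref{thm:main}(ii) hold if $U$ is compact and $|U|\ge D$. Every proper compact subset of $\T$ lifts to an open interval of length one. So (a) and (b) follow from the regularity of Lebesgue measure.

Conversely, let $\Omega=\bigcup_{i=0}^{h-1}\big(i/h+(0,D/h)\big)$. Then $|\Omega|=D$, and a union of $q$ residue classes modulo $h$ has rank $qD/h$ on both $\Omega$ and $\overline\Omega$. If (a) holds, then Theorem \ref{thm:main}(i) with $P=\Z\setminus(h\Z+j)$ gives $D^-(\Lambda\cap(h\Z+j))\ge D/h$ for all $j$. If (b) holds, then Theorem \ref{thm:main}(ii) with $K=\overline\Omega$ and $P=h\Z+j$ gives $D^+(\Lambda\cap(h\Z+j))\le D/h$ for all $j$. Since $\Lambda$ has uniform density $D$, either conclusion implies (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
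Since $\Lambda$ has uniform density $D$, we have $\Doff(\Lambda,P)=D-\Don(\Lambda,P)$. If (c) holds, then $\Don(\Lambda,P)=0$ for all periodic $P$. Hence \eqref{eq:S} holds whenever $|\Omega|\le D$, and the conditions of Theorem \ref{thm:main}(ii) hold whenever $|K|\ge D$. This gives (a) and (b).

Conversely, let $h>0$ and $n>hD$, and put $\Omega=\bigcup_{j=1}^n\big(j/h+(0,D/n)\big)$. Then $|\Omega|=D$, and $h\Z$ has rank $D/n$ on both $\Omega$ and $\overline\Omega$. By Theorem \ref{thm:main}, each of (a) and (b) implies $\Don(\Lambda,h\Z)\le D/n$. Letting $n\to\infty$ gives (c).
\end{proof}

\subsection{Partitions}
We use the rounding theorem of Beck and Fiala \cite{BF} in its matrix form. Let $\mathbf A$ be a real matrix with finitely many columns, each of $\ell^1$-norm at most one. Then for every vector $p$ with entries in $[0,1]$, there is a vector $z$ with entries in $\{0,1\}$ such that $\|\mathbf A(z-p)\|_\infty\le2$.

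\begin{lemma}\label{lem:thin}
Let $\Lambda$ be uniformly discrete and $\theta\in[0,1]$. There is $\Lambda'\subseteq\Lambda$ such that, if $P$ is periodic or $P=\R$, then
\[
 \#\big(\Lambda'\cap(P+t)\cap[x,x+r)\big)=\theta\,\#\big(\Lambda\cap(P+t)\cap[x,x+r)\big)+o(r)
\]
as $r\to\infty$, uniformly in $x$ and $t$.
\end{lemma}

\begin{proof}
Let $(h_j)_{j\ge1}$ be a sequence in which every positive element of $\Lambda-\Lambda$ occurs infinitely often, and likewise every positive rational multiple of such an element. We may assume that $\Lambda$ has at least two points. The \emph{sets of level $j$} are the sets $\Lambda\cap J$ and $\Lambda\cap J\cap(h_j\Z+t)$, where $J=[4^jn,4^j(n+1))$, $n\in\Z$ and $t\in[0,h_j)$.

Form the matrix whose rows are the indicator functions of these sets, with weight $2^{-j-1}$ at level $j$. Its columns have $\ell^1$-norm one. Apply the rounding theorem to finite parts of $\Lambda$ and pass to a limit. This gives $\Lambda'$ such that $|\#(\Lambda'\cap E)-\theta\,\#E|\le2^{j+2}$ for every set $E$ of level $j$.

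Suppose that $P$ consists of $q$ cosets of $h\Z$. If $h$ does not occur in the sequence, then $P+t$ contains at most $q$ points of $\Lambda$, and there is nothing to prove. If $h=h_j$, then the error is at most $4q2^{-j}r+O(4^j)$, and $j$ can be taken arbitrarily large. The case $P=\R$ is the same with $q=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:redundancy}]
On disjoint unions, $\Doff(\cdot,P)$ is superadditive, while $D^+$ and $\Don(\cdot,P)$ are subadditive. Necessity therefore follows from Theorem \ref{thm:main}. For sufficiency, apply Lemma \ref{lem:thin} with $\theta=1/N$ to $\Lambda$, then with $\theta=1/(N-1)$ to the remaining points, and so on. This partitions $\Lambda$ into $N$ sets, for each of which $D^+$, $\Doff$ and $\Don$ equal $1/N$ times their values for $\Lambda$. Theorem \ref{thm:main} applies to each of these sets.
\end{proof}

\section{Examples}\label{sec:examples}

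\subsection{Model sets}
Let $n\ge1$, and let $\mathcal L\subseteq\R\times\R^n$ be a lattice. Assume that the coordinate projections $\pi_1$ and $\pi_2$ are injective on $\mathcal L$ and that $\pi_2(\mathcal L)$ is dense. Let $U\subseteq\R^n$ be a bounded set with nonempty interior and with boundary of measure zero. The \emph{regular model set} with window $U$ is
\[
 \Lambda=\{\pi_1(\gamma):\gamma\in\mathcal L,\ \pi_2(\gamma)\in U\}.
\]
It is a Meyer set with uniform density $D=|U|/\operatorname{covol}(\mathcal L)$; see \cite{BG}. The theorem of Matei and Meyer \cite{MM} covers the case where $n=1$ and $U$ is an interval.

\begin{corollary}\label{cor:model}
Every regular model set $\Lambda\subseteq\R$ is a sampling set for $\PW_K$ whenever $K$ is compact and $|K|<D$. It is an interpolation set for $\PW_\Omega$ whenever $\Omega$ is bounded and open and $|\Omega|>D$.
\end{corollary}

\begin{proof}
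Fix $h>0$. The group $\{\gamma\in\mathcal L:\pi_1(\gamma)\in h\Z\}$ is either trivial or generated by some $\gamma_0$ with $\pi_2(\gamma_0)\ne0$. Hence each translate of $h\Z$ contains at most one point of $\Lambda$ in the first case, and at most $1+\operatorname{diam}(U)/|\pi_2(\gamma_0)|$ points in the second. Thus condition (c) of Theorem \ref{thm:line} holds.
\end{proof}

For instance, let $\omega=e^{2\pi i/3}$ and $r>0$. The numbers $i+j2^{1/3}+k4^{1/3}$, with integers $i,j,k$ satisfying $|i+j\omega2^{1/3}+k\omega^24^{1/3}|\le r$, form a universal sampling set.

\subsection{Polynomial Bohr sets}
Let $p$ be a real polynomial that has an irrational coefficient other than the constant term, and let $I\subseteq\T$ be an arc with $0<|I|<1$. For all $h\in\N$ and $j\in\Z$, the sequence $p(hn+j)$ is well distributed modulo one \cite{Lawton}. Hence
\[
 \Lambda=\{n\in\Z:p(n)\bmod1\in I\}
\]
satisfies condition (c) of Theorem \ref{thm:integers} with $D=|I|$. In particular, the exponentials with frequencies $\{n:\sqrt2\,n^2\bmod1\in I\}$ form a frame for $L^2(K)$ for every compact $K\subseteq\T$ with $|K|<|I|$.

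\subsection{Sets outside the Meyer class}\label{sec:nonmeyer}
We adapt an example of Olevskii and Ulanovskii \cite{OUsimple}. Let $\theta\in(0,1)$ be irrational, and let $\Lambda$ be the real zero set of
\[
 f(x)=\sin\pi x+\tfrac12\sin\pi\theta x .
\]
It has exactly one point in each interval $[n-\frac16,n+\frac16]$ and no other points. So it is uniformly discrete and has uniform density one.

The set $\Lambda$ contains no arithmetic progression of length four. Indeed, $f(t+hn)$ satisfies a linear recurrence of order four in $n$, so such a progression would give $f(t+hn)=0$ for all $n\in\Z$. Then $|\sin\pi(t+hn)|\le\frac12$ for all $n$, which forces $h$ to be rational. Passing to a subprogression, we may assume that $h$ is an even integer. Then $\sin\pi\theta(t+hn)$ is constant in $n$, which is impossible because $\theta h$ is irrational.

By Szemer\'edi's theorem \cite{Szemeredi}, $\Don(\Lambda,P)=0$ for all periodic $P$. Thus \eqref{eq:S} holds whenever $|\Omega|\le1$. On the other hand, multiplying $f$ by a Schwartz function with small spectrum shows that $\Lambda$ is not a sampling set for any neighborhood of $\{\pm\frac12,\pm\frac\theta2\}$. So Theorem \ref{thm:main} does not extend to all uniformly discrete sets.

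\begin{thebibliography}{99}

\bibitem{ACM} B.~Alexeev, J.~Cahill, and D.~G. Mixon. Full spark frames. \emph{J. Fourier Anal. Appl.}, 18:1167--1194, 2012.

\bibitem{BG} M.~Baake and U.~Grimm. \emph{Aperiodic order. Vol. 1}. Cambridge University Press, 2013.

\bibitem{BF} J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Appl. Math.}, 3:1--8, 1981.

\bibitem{Beurling} A.~Beurling. \emph{The collected works of Arne Beurling. Vol. 2}. Birkh\"auser, 1989.

\bibitem{BSW} A.~Borichev, M.~Sodin, and B.~Weiss. Spectra of stationary processes on $\Z$. In \emph{50 years with Hardy spaces}, pages 141--157. Birkh\"auser, 2018.

\bibitem{BV1} M.~Bownik and J.~T. van Velthoven. Frame redundancy and Beurling density. arXiv preprint, 2025.

\bibitem{BV2} M.~Bownik and J.~T. van Velthoven. Riesz sequences near the critical density. arXiv:2609.21589, 2026.

\bibitem{Edmonds} J.~Edmonds. Lehman's switching game and a theorem of Tutte and Nash-Williams. \emph{J. Res. Nat. Bur. Standards Sect. B}, 69B:73--77, 1965.

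\bibitem{ER} U.~Enstad and S.~Raum. A dynamical approach to sampling and interpolation in unimodular groups. \emph{Trans. Amer. Math. Soc.}, 378, 2025.

\bibitem{FGHKR} H.~F\"uhr, K.~Gr\"ochenig, A.~Haimi, A.~Klotz, and J.~L. Romero. Density of sampling and interpolation in reproducing kernel Hilbert spaces. \emph{J. Lond. Math. Soc. (2)}, 96:663--686, 2017.

\bibitem{GL} S.~Grepstad and N.~Lev. Universal sampling, quasicrystals and bounded remainder sets. \emph{C. R. Math. Acad. Sci. Paris}, 352:633--638, 2014.

\bibitem{Horn} A.~Horn. A characterization of unions of linearly independent sets. \emph{J. London Math. Soc.}, 30:494--496, 1955.

\bibitem{Kahane} J.-P. Kahane. Sur les fonctions moyenne-p\'eriodiques born\'ees. \emph{Ann. Inst. Fourier}, 7:293--314, 1957.

\bibitem{Lagarias} J.~C. Lagarias. Meyer's concept of quasicrystal and quasiregular sets. \emph{Comm. Math. Phys.}, 179:365--376, 1996.

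\bibitem{Landau} H.~J. Landau. Necessary density conditions for sampling and interpolation of certain entire functions. \emph{Acta Math.}, 117:37--52, 1967.

\bibitem{Lawton} B.~Lawton. A note on well distributed sequences. \emph{Proc. Amer. Math. Soc.}, 10:891--893, 1959.

\bibitem{LO} N.~Lev and A.~Olevskii. Quasicrystals and Poisson's summation formula. \emph{Invent. Math.}, 200:585--606, 2015.

\bibitem{MM} B.~Matei and Y.~Meyer. Simple quasicrystals are sets of stable sampling. \emph{Complex Var. Elliptic Equ.}, 55:947--964, 2010.

\bibitem{Meyer} Y.~Meyer. \emph{Algebraic numbers and harmonic analysis}. North-Holland, 1972.

\bibitem{OU08} A.~Olevskii and A.~Ulanovskii. Universal sampling and interpolation of band-limited signals. \emph{Geom. Funct. Anal.}, 18:1029--1052, 2008.

\bibitem{OUbook} A.~Olevskii and A.~Ulanovskii. \emph{Functions with disconnected spectrum}. University Lecture Series 65. American Mathematical Society, 2016.

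\bibitem{OUsimple} A.~Olevskii and A.~Ulanovskii. A simple crystalline measure. arXiv preprint, 2020.

\bibitem{OSW} B.~Osgood, A.~Siripuram, and W.~Wu. Discrete sampling and interpolation: universal sampling sets for discrete bandlimited spaces. \emph{IEEE Trans. Inform. Theory}, 58:4176--4200, 2012.

\bibitem{RS} C.~Richard and C.~Schumacher. On sampling and interpolation by model sets. \emph{J. Fourier Anal. Appl.}, 26, 2020.

\bibitem{Szego} G.~Szeg\H{o}. \"Uber Potenzreihen mit endlich vielen verschiedenen Koeffizienten. \emph{Sitzungsber. Preuss. Akad. Wiss.}, pages 88--91, 1922.

\bibitem{Szemeredi} E.~Szemer\'edi. On sets of integers containing no four elements in arithmetic progression. \emph{Acta Math. Acad. Sci. Hungar.}, 20:89--104, 1969.

\bibitem{Tao} T.~Tao. An uncertainty principle for cyclic groups of prime order. \emph{Math. Res. Lett.}, 12:121--127, 2005.

\bibitem{VB} R.~Venkataramani and Y.~Bresler. Perfect reconstruction formulas and bounds on aliasing error in sub-Nyquist nonuniform sampling of multiband signals. \emph{IEEE Trans. Inform. Theory}, 46:2173--2183, 2000.

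\end{thebibliography}

\end{document}
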